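\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Pin}{\operatorname{Pin}}
\newcommand{\inter}{\operatorname{Int}}
\newcommand{\tw}{S^1\tilde{\times}S^2}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}

\begin{document}

\title[The nonprojective Nash conjecture]{A Short Proof of the Nash Conjecture for Nonprojective Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Nash conjectured that every closed, connected manifold is the real locus of a rational variety \cite{nash}. For smooth projective varieties this is false in dimension 2 \cite{com} and in dimension 3 \cite{kol98}. Weaker forms survive. Singular rational threefolds suffice \cite{bm}, and so do differentiable blow ups and blow downs \cite{ak,bm,mik}. Koll\'ar found that in dimension 3 one can keep smoothness by giving up projectivity.

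\begin{thm}\cite{kol02}\label{main}
Let $M$ be a closed, connected, differentiable 3--manifold. Then some sequence of blow ups and blow downs with smooth, real centers leads from $\p^3$ to a compact complex manifold $X$ whose real locus $X(\R)$ is diffeomorphic to $M$.
\end{thm}

Every manifold in the sequence carries an antiholomorphic involution, and its real locus is the fixed point set. A center is \emph{real} if it is invariant under the involution; it may consist of two conjugate components.

This note gives a short proof of (\ref{main}), including its topological part. Homology and cohomology are taken with $\Z_2$ coefficients throughout.

\begin{defn}
A complex 3--fold obtained from $\p^3$ as in (\ref{main}) is \emph{admissible}, and a 3--manifold diffeomorphic to its real locus is \emph{realizable}. A closed, connected 3--manifold $M$ is \emph{minimal} if $H^1(M)=\{0,w_1(M)\}$. We write $M\sim M'$ if $M$ and $M'$ are related by a sequence of \emph{topological flops}, that is, of half--integral Dehn surgeries (\ref{topflop}).
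\end{defn}

The theorem follows by induction on $\dim H^1(M)$ from three statements.
\begin{enumerate}
\item If $M$ is not minimal, then $M\sim M'$, where $M'$ is the blow up of a point or a knot in a manifold with smaller $H^1$ (\ref{down}).
\item If $M$ is minimal, then $M\sim M'$, where $M'$ is one of three manifolds (\ref{three}), all of which are realizable (\ref{models}).
\item Topological flops, and blow ups of points and knots, preserve realizability (\ref{realize}).
\end{enumerate}

This plan is Koll\'ar's. His proof, surveyed in \cite{man}, is the only earlier one that I know. It quotes the classification of 3--manifolds up to $\sim$ by Benedetti and Marin \cite{bm}; see also \cite{ben}. The topological content of (1) and (2) is a form of their Theorem B, and the study of 3--manifolds and their surfaces under these surgeries goes back to them. The present proof is simpler in four places.

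First, no classification is quoted. Both (1) and (2) come from one lemma on crosscaps (\ref{surface}). The exceptional manifold of \cite{bm} is accounted for by the bordism group $\Omega_3^{\Pin^+}=\Z_2$.

Second, M\"obius bands are approximated directly by the Weierstrass theorem, and their twisting is never computed. I use the interpolation idea of Bochnak and Kucharz \cite{bk}, and Koll\'ar's device of deforming a multiple cover.

Third, the normal bundle of a curve is corrected by blow ups over a single pair of conjugate points. This removes the need for auxiliary curves in general position on a nonprojective 3--fold.

Fourth, only one torus bundle is needed, and its monodromy matters only through its determinant and its reduction mod 2. The construction in section 6 is a shortened version of Koll\'ar's.

Besides textbook topology and algebraic geometry, including resolution of singularities, we use two bordism groups (\ref{bordism}) and the contraction criterion of Nakano and Fujiki (\ref{algflop}).

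\section{Surfaces and topological flops}

\begin{say}[Topological flops]\label{topflop}
Let $K$ be an orientation preserving knot in the interior of a 3--manifold $M$. Let $V$ be a tubular neighborhood, $\mu\subset\partial V$ its meridian and $E=M\setminus\inter V$. For an essential simple closed curve $\sigma\subset\partial V$, let $E(\sigma)$ be the result of gluing in a solid torus with meridian $\sigma$. Thus $M=E(\mu)$.

We call $E(\sigma)$ a \emph{topological flop} of $M$ if the integral intersection number of $\sigma$ and $\mu$ is $\pm2$. Equivalently, $\sigma$ bounds a M\"obius band $B\subset V$ with core $K$, and we speak of the flop \emph{along $B$}. The condition is symmetric in $\mu$ and $\sigma$. Hence $\mu$ bounds a M\"obius band in the new solid torus, and $\sim$ is an equivalence relation. Since $\sigma\equiv\mu \bmod 2$, a flop preserves $H^1$ and $w_1$, and therefore minimality.
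\end{say}

\begin{say}[Crosscaps]\label{cross}
Let $F\subset M$ be a compact, connected, properly embedded surface. We can change the pair $(M,F)$ in two ways.
\begin{enumerate}
\item If $B\subset F$ is a M\"obius band along which $M$ is orientable, flop along $B$ and replace $B$ by a new meridian disc. This removes a crosscap.
\item If an orientation preserving knot meets $F$ transversally in exactly one point, perform any flop on this knot and replace the disc $F\cap V$ by a M\"obius band in the new solid torus. This adds a crosscap.
\end{enumerate}

Let $g\subset \inter F$ be empty or a nonseparating simple closed curve. Call $g$ a \emph{dual curve} if $M$ can be oriented along $F\setminus g$ so that the orientation jumps across $g$. Then a loop in $F$ reverses the orientation of $M$ iff it crosses $g$ an odd number of times.

A closed $F$ has a dual curve, because every nonzero class in $H_1(F)$ is represented by a nonseparating simple closed curve. Capping off shows the same when $\partial F$ is a single circle. Moves (1) and (2), performed away from $g$, keep $g$ a dual curve, since an orientation near $\partial V$ extends over the new solid torus.
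\end{say}

\begin{lem}\label{surface}
Let $g\subset F$ be a dual curve and $k\in\{0,1\}$. Assume that some orientation preserving knot meets $F$ transversally in exactly one point. Then, after moves (\ref{cross}) away from $g$, the surface obtained by cutting $F$ along $g$ is a sphere with holes and with exactly $k$ crosscaps.
\end{lem}

Proof. Add a crosscap. The cut surface is now connected and nonorientable, so it is a sphere with holes and at least one crosscap. The ambient manifold is orientable along each of these crosscaps. Remove all but $k$ of them.\qed

\begin{prop}\label{down}
Let $M$ be closed, connected and not minimal. Then $M\sim M'$, where $M'$ is the blow up of a point or a knot in a closed, connected 3--manifold $N$, and $\dim H^1(N)=\dim H^1(M)-1$.
\end{prop}

Proof. Represent a class outside the subgroup $\{0,w_1(M)\}$ by a closed surface. One of its components $F$ also has its class $[F]$ outside this subgroup. Since $[F]\neq0$, the complement of $F$ is connected, so some knot crosses $F$ exactly once.

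We may take this knot to be orientation preserving. Indeed, if $w_1(M)\neq0$, then $w_1(M)$ is not in the kernel $\{0,[F]\}$ of $H^1(M)\to H^1(M\setminus F)$. So $M\setminus F$ contains an orientation reversing loop, which can be spliced into the knot.

Apply (\ref{surface}) with $k=1$ and call the new ambient manifold $M'$. There are three cases.

If $g$ is empty, then $F$ is an $\R\p^2$ with orientable neighborhood. Thus $M'=N\#\R\p^3$ is the blow up of a point.

If $g$ is one--sided in $F$, then $F$ is a Klein bottle. It contains a two--sided simple closed curve $f$ which crosses $g$ once.

If $g$ is two--sided in $F$, then $\chi(F)=-1$. Take a simple closed curve $f$ which crosses $g$ once. By running it through the crosscap if necessary, we make it two--sided. A neighborhood of $f\cup g$ is a punctured torus, and its complement is a M\"obius band disjoint from $g$. Remove this band by one more flop, so that $F$ becomes a torus.

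In the last two cases $F$ is a circle bundle over $S^1$ with fiber $f$. The fiber preserves the orientation of $F$ and reverses that of $M'$, so the normal bundle of $F$ is nontrivial on it. A tubular neighborhood of $F$ is therefore a bundle of M\"obius bands over $S^1$. Replace it by the disc bundle with the same boundary. We obtain a manifold $N$, and $M'$ is its blow up along the zero section.

Finally, blowing up a point or a knot raises $\dim H^1$ by one.\qed

\section{Minimal three--manifolds}

We show that suitably bordant minimal manifolds are related by flops, starting with the case of one handle.

\begin{lem}\label{onehandle}
Let $M$ be minimal. Let $W$ be a bordism from $M$ to $M'$ obtained by attaching one 2--handle to $M\times[0,1]$. Assume that $W$ contains a closed surface of odd selfintersection, and that either $W$ is orientable or $w_2(W)=0$. Then $M\sim M'$.
\end{lem}

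Proof. Use the notation of (\ref{topflop}) for the attaching knot $K$. It is orientation preserving, so $[K]=0$ in $H_1(M)$ by minimality. Hence some longitude $\lambda\subset\partial V$ bounds a connected surface $F\subset E$. The core of the handle caps off $F$ to a closed surface $\hat F\subset W$. This surface generates $H_2(W)$ modulo $H_2(M)$, so $\hat F\cdot\hat F$ is odd.

We have $M'=E(\lambda+n\mu)$, where the framing $n$ is congruent to $\hat F\cdot\hat F$ mod 2. Changing $n$ by 2 is a flop, thus $M'\sim E(\lambda+\mu)$.

Let $g\subset F$ be a dual curve. If $W$ is orientable, then $g$ is empty. If $w_2(W)=0$, then Wu's formula gives
$$
1=\hat F\cdot\hat F=\bigl(w_2(W)+w_1(W)^2\bigr)[\hat F]=g\cdot g \quad\mbox{in $\Z_2$},
$$
so $g$ is one--sided in $F$.

A meridian of $K$, pushed into $E$, meets $F$ once. By (\ref{surface}) with $k=0$, flops inside $E$ turn $(E,F)$ into a pair $(E',F')$, where $F'$ is a disc or a M\"obius band with core $g$. In the second case $g$ reverses the orientations of both $F'$ and $E'$. So in either case $F'$ has a product neighborhood $F'\times[0,2\pi]$.

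Both the disc and the M\"obius band have a circle action $\rho$ whose restriction to the boundary is free. The map $(x,\theta)\mapsto(\rho_\theta x,\theta)$ extends by the identity to $E'$, and on $\partial E'$ it is a Dehn twist along $\lambda$. Either it or its inverse sends $\mu$ to $\lambda+\mu$. Therefore
$$
M'\sim E(\lambda+\mu)\sim E'(\lambda+\mu)\cong E'(\mu)\sim E(\mu)=M.\qed
$$

\begin{prop}\label{bordant}
Let $M,M'$ be minimal, and let $W$ be a compact 4--manifold with boundary $M\sqcup M'$. Assume that either
\begin{enumerate}
\item $W$ is orientable, or
\item $M$ and $M'$ are nonorientable and $w_2(W)=0$.
\end{enumerate}
Then $M\sim M'$.
\end{prop}

Proof. We may assume that $W$ is connected. Take its connected sum with $\C\p^2$ in case (1) and with $\R\p^4$ in case (2); note that $w_2(\R\p^4)=0$. Now $W$ contains a closed surface of odd selfintersection.

Build $W$ on $M\times[0,1]$ from handles of index 1, 2 and 3. We get rid of the 1--handles by the usual handle trading. Join the feet of a 1--handle by an arc in $M$ so that the resulting circle is orientation preserving. This is automatic in case (1), and possible in case (2) because $M$ is nonorientable. The handle is then a boundary summand $S^1\times D^3$, and surgery on the circle replaces it by $D^2\times S^2$, which is a 2--handle. In case (2) we use the framing for which a $\Pin^+$ structure extends, so that $w_2$ stays zero. The odd surface can be moved off the circle, so it survives. Treat the 3--handles in the same way, starting from $M'$.

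Only 2--handles remain. Their attaching knots vanish in $H_1(M)$, so the handles give a basis of
$$
H:=H_2(W,M)=H_2(W)/H_2(M).
$$
The radical of the intersection form on $H_2(W)$ is the image of $H_2(\partial W)$. By minimality, $H_2(M)$ and $H_2(M')$ are generated by surfaces dual to $w_1$, and these cobound a hypersurface dual to $w_1(W)$. So the radical is the image of $H_2(M)$, and the form on $H$ is nondegenerate. A nondegenerate symmetric form over $\Z_2$ with a vector of odd square has an orthonormal basis. After handle slides, the handles represent such a basis $e_1,\dots,e_n$.

Attach the handles one at a time. The first gives a bordism $W_1$ from $M$ to some $M_1$. By (\ref{onehandle}), $M_1\sim M$, so $M_1$ is minimal. Hence for $i\geq2$ the core of the $i$th handle caps off to a closed surface in $W\setminus W_1$. Its class in $H$ is $e_i$ or $e_i+e_1$. It is orthogonal to $e_1$, which is represented in $W_1$, so it is $e_i$. Thus the remaining handles are orthonormal over $M_1$, and we conclude by induction on $n$.\qed

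\begin{say}[Two bordism groups]\label{bordism}
We use the following facts.
\begin{enumerate}
\item Every closed, orientable 3--manifold bounds a compact, orientable 4--manifold \cite{rok}.
\item A manifold has a $\Pin^+$ structure iff $w_2=0$. Such a structure on a closed 3--manifold induces a spin structure on a surface dual to $w_1$. The Arf invariant of this spin structure defines an isomorphism $\Omega_3^{\Pin^+}\cong\Z_2$ \cite[Sec.~5]{kt}.
\end{enumerate}
If the surface in (2) has trivial normal bundle, its spin structure is obtained by restriction. The associated quadratic form $q$ vanishes on a simple closed curve iff the structure induced on the curve bounds. This condition does not depend on any orientation.
\end{say}

Let $\tw$ denote the nonorientable $S^2$--bundle over $S^1$.

\begin{cor}\label{three}
Let $T$ be any nonorientable torus bundle over $S^1$ whose monodromy cyclically permutes the three nonzero elements of $H_1$ of the fiber. Then every minimal $M$ satisfies $M\sim S^3$, $M\sim\tw$ or $M\sim T$.
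\end{cor}

Proof. If $M$ is orientable, then $M\sim S^3$ by (\ref{bordism}.1) and (\ref{bordant}).

On every closed 3--manifold $w_2=w_1^2$ and $w_1^3=0$. So on a minimal one $w_2$ pairs trivially with $H^1$. Hence $w_2=0$, and there is a $\Pin^+$ structure.

Both $\tw$ and $T$ are nonorientable and have $H^1=\Z_2$. So they are minimal, and the fiber is dual to $w_1$. The Arf invariant of the sphere is 0. For $T$, moving the fiber around the base shows that $q$ is invariant under the monodromy. Thus $q$ has the same value on the three nonzero classes $a,b,a+b$. Since $q(a+b)=q(a)+q(b)+1$, this value is 1, and the Arf invariant is 1.

By (\ref{bordism}.2), a nonorientable minimal $M$ is $\Pin^+$ bordant to one of these two bundles, and (\ref{bordant}) applies.\qed

\section{Rational curves along knots and M\"obius bands}

In this section $X$ is admissible. Let $\Sp=(x^2+y^2=1)$ be the double cover of $\R\p^1$. Real sections of $\Oo(d)$ over $\R\p^1$ are the functions on $\Sp$ of parity $d$, that is, those with $u(-z)=(-1)^du(z)$. By the Weierstrass theorem, a smooth function of given parity is a $C^1$ limit of real binary forms whose degrees have that parity. Multiplication by $x^2+y^2$ raises the degree of a form without changing it on $\Sp$.

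The approximation part of the next lemma is due to \cite{bk}.

\begin{lem}\label{approx}
Every smooth map $\gamma:\R\p^1\to X(\R)$ can be $C^1$ approximated by real morphisms $f:\p^1\to X$ with $f^*T_X$ ample.
\end{lem}

Proof. There is a smooth, real, projective variety $Y\subset\p^n$, rational over $\R$, with a real bimeromorphic morphism $\pi:Y\to X$. Indeed, this holds for $\p^3$ and is inherited by blow downs. When $X$ is blown up, blow up the inverse image of the ideal of the center in $Y$ and resolve singularities.

Write a birational map $\p^3\dashrightarrow Y$ as $\Phi=(\Phi_0,\dots,\Phi_n)$, where the $\Phi_i$ are real forms without common factor. Let $U\subset\p^3$ be a dense Zariski open set on which $\pi\Phi$ is an open embedding.

We may assume that $\gamma$ is real analytic and meets $\pi\Phi(U)$. A meromorphic map from a smooth curve to $\p^3$ is holomorphic, so $(\pi\Phi)^{-1}\gamma$ extends to an analytic loop in $\R\p^3$. Lift it to an even or odd analytic map $c_0:\Sp\to\R^4\setminus\{0\}$. Then
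$$
\Phi(c_0)=wh,
$$
where $w$ is a product of real linear forms and $h:\Sp\to\R^{n+1}\setminus\{0\}$ is analytic. By continuity $\pi\circ[h]=\gamma$.

By interpolation, there is a vector $p$ of four real forms, of a common degree with the parity of $c_0$, such that $r_0=(c_0-p)/w$ is analytic. Approximate $r_0$ in the $C^1$ norm by a vector $r$ of real forms of large degree $e\geq1$. Raise the degree of $p$ to $e+\deg w$ and set $c=p+wr$. On $\Sp$ we have $c=c_0+w(r-r_0)$. Expanding $\Phi$ around $c_0$ shows that $\Phi(c)$ is divisible by $w$, and that the vector of forms $\Phi(c)/w$ is $C^1$ close to $h$.

In particular $\Phi(c)/w$ does not vanish at the zeros of $w$. At any other point $z$ of $\C\p^1$, the value $c(z)$ ranges over $\C^4$ as $r$ ranges over the complex vectors of forms. The zero set of $\Phi$ has codimension at least 2. So $\Phi(c)/w$ is nowhere zero for $r$ outside a proper algebraic subset, and we choose our real $r$ outside it. Then
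$$
f_r:=\pi\circ[\Phi(p+wr)/w]:\p^1\to X
$$
approximates $\gamma$, and it depends holomorphically on $r$ near the chosen value.

Pick points $z_0\neq z_1$ where $w\neq0$, with $[c(z_0)]\in U$. A variation of $r$ which vanishes at $z_1$ gives a section of $f_r^*T_X$ which vanishes at $z_1$. Since $e\geq1$, such a variation can have any value at $z_0$, so these sections span the fiber at $z_0$. Hence every line bundle summand of $f_r^*T_X$ has positive degree.\qed

\begin{say}[Deforming to an embedding]\label{embed}
Let $f:\p^1\to X$ be real with $f^*T_X$ ample, and let $s$ be a real section of $f^*T_X(-1)$. Then $(f,s)$ has arbitrarily small real deformations $(f',s')$ such that $f'$ is an embedding and $f'^*T_X$ is ample.

Here is the standard argument, cf.\ \cite[II.3.14]{kol96}. We have $H^1(f^*T_X(-j))=0$ for $j\leq2$, and this persists near $f$. So the space of maps $\p^1\to X$ is smooth near $f$, the spaces $H^0(f'^*T_X(-1))$ form a vector bundle over it, and restriction to any length 2 subscheme of $\p^1$ is a submersion. To be constant on a given such subscheme is therefore a condition of codimension 3. These subschemes form a compact 2--dimensional family. Thus the maps which are not embeddings form a proper analytic subset, and this cannot contain all real points near $f$.
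\end{say}

\begin{prop}\label{band}
Let $K\subset X(\R)$ be a knot.
\begin{enumerate}
\item There is a smooth real curve $\p^1\cong C\subset X$ with $C(\R)$ isotopic to $K$.
\item Assume that $K$ is orientation preserving and is the core of a M\"obius band $B$. Then we can choose $C$ and a real line subbundle $L$ of its normal bundle $N_C$ such that $L(\R)$ defines a band isotopic to $B$, and $\deg L$ and $\deg N_C/L$ are odd and positive.
\end{enumerate}
\end{prop}

Proof. Part (1) follows from (\ref{approx}) and (\ref{embed}).

For (2), after an isotopy we may assume that $K$ is parametrized by a real morphism $f$ with $f^*T_X=\bigoplus\Oo(a_i)$ over $\R$, where every $a_i\geq1$. The band is given by a line field along $K$ which is nowhere tangent to $K$. Its isotopy class is unaffected by a $C^1$ small change of $K$ and a uniformly small change of the line field. Since $B$ is a M\"obius band, the line field is spanned by a triple $(v_1,v_2,v_3)$ of functions on $\Sp$, where $v_i$ has parity $a_i-1$.

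For a large odd $m$, approximate each $v_i$ by a real form $s_i$ of degree $ma_i-1$. Next perturb $(x^2+y^2)^{(m-1)/2}\cdot(x,y)$ to a pair of coprime real forms. This gives a map $\phi:\p^1\to\p^1$ of degree $m$ which is $C^1$ close to the identity on $\R\p^1$. Now $s=(s_1,s_2,s_3)$ is a section of
$$
(f\phi)^*T_X(-1)=\textstyle\bigoplus\Oo(ma_i-1),
$$
and along $\R\p^1$ it spans a line field close to the given one.

Apply (\ref{embed}) to $(f\phi,s)$. We get a smooth curve $C$ and a real map $\Oo(1)\to N_C$ which is nowhere zero on $C(\R)$ and defines a band isotopic to $B$. Let $L$ be the saturation of its image. Then $\deg L\geq1$. Also $\deg N_C/L\geq1$, because $N_C/L$ is a quotient of the ample bundle $T_X|_C$. Finally, $L(\R)$ is nonorientable and $N_C(\R)$ is orientable, so both degrees are odd.\qed

\section{From topological flops to algebraic flops}

\begin{say}[Contractions and flops]\label{algflop}
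Let $S$ be a smooth, compact surface in a complex 3--fold. Assume that $S$ is a $\p^1$--bundle over a curve and that its normal bundle has degree $-1$ on the fibers. By \cite{nak,fn}, the 3--fold is the blow up of a complex manifold along that curve, with exceptional divisor $S$. A real structure which preserves $S$ and its ruling descends.

Now let $C\cong\p^1$ have normal bundle $\Oo(-1)^2$. Its blow up has exceptional divisor $C\times\p^1$, whose normal bundle has degree $-1$ on both rulings. Contracting the curves $C\times\{\mathrm{pt}\}$ gives the \emph{flop} of $C$. These curves correspond to the subbundles $\Oo(-1)\cong L\subset N_C$. This has two consequences.
\begin{enumerate}
\item Let $C\cong\p^1$ and $L$ be real. The boundary of a tubular neighborhood of $C(\R)$ doubly covers $C(\R)\times\R\p^1$. The new meridian is the preimage of $C(\R)\times\{L\}$, which is the boundary of the band $L(\R)$. So the real locus undergoes the topological flop along this band.
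\item If $C$ is a $(-1)$--curve on a smooth surface $S$, then the flop replaces $S$ by the surface in which $C$ is contracted.
\end{enumerate}
Note also that every extension of $\Oo(-1)$ by $\Oo(-1)$ on $\p^1$ splits.
\end{say}

\begin{thm}\label{realize}
If $M$ is realizable, then so is every topological flop of $M$, and so is the blow up of any point or knot in $M$.
\end{thm}

Proof. Let $M=X(\R)$ with $X$ admissible. For the blow ups, use a real point or the curve of (\ref{band}.1) as center.

For the flop along a band $B$, take $C$ and $L$ as in (\ref{band}.2). We lower $\deg L$ and $\deg N_C/L$ to $-1$ by blowing up centers without real points. This changes neither the real locus nor the band. We keep the names $C$ and $L$ for the birational transforms.

Pick a nonreal point $p\in C$ and blow up $p$ and $\bar p$. This replaces $N_C$ by $N_C(-p-\bar p)$, so both degrees are now odd and at least $-1$. The exceptional plane $G$ over $p$ has the following property.
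\begin{enumerate}
\item[$(*)$] $G$ is a smooth projective surface, it is disjoint from $\bar G$, and it meets $C$ transversally in the single point $p$.
\end{enumerate}

Suppose that $G$ satisfies $(*)$, and let $\ell$ be a line in $(N_C)_p=T_pG$. By Bertini's theorem there is a smooth curve $D\subset G$ through $p$ with tangent $\ell$. Blow up $D\cup\bar D$.

Take local coordinates in which $C=(x=y=0)$, $G=(t=0)$ and $D=(t=y=0)$. Near $C$, the blow up has coordinates $(t,x,y/t)$. So the new normal bundle is generated by $\partial_x$ and $t\partial_y$. In other words, it is the sheaf of sections of $N_C$ whose values at $p,\bar p$ lie in $\ell,\bar\ell$. If $\ell=L_p$, then $\deg N_C/L$ drops by 2 and $\deg L$ is unchanged. If $\ell\neq L_p$, then $\deg L$ drops by 2 and $\deg N_C/L$ is unchanged.

The exceptional ruled surface over $D$ again satisfies $(*)$, so we can repeat this step until both degrees are $-1$. Then $N_C\cong\Oo(-1)^2$. By (\ref{algflop}.1), the flop of $C$ realizes the topological flop along $B$.\qed

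\section{Two quadrics and a torus bundle}

It remains to realize the three manifolds of (\ref{three}).

\begin{thm}\label{models}
The manifolds $S^3$ and $\tw$ are realizable, and so is some torus bundle $T$ as in (\ref{three}).
\end{thm}

Proof. Projection from a real point identifies the blow up of that point on a smooth quadric 3--fold with the blow up of a conic in $\p^3$. So the quadrics of signature $(4,1)$ and $(3,2)$ are admissible. Their real loci are $S^3$ and $(S^2\times S^1)/\pm1=\tw$.

The torus bundle is built in two steps, both adapted from \cite[Sec.~6]{kol02}.

\medskip
\emph{Step 1: monodromy of order 3.} Blow up a real point of $\p^3$ and a real line not through it, and contract the plane that they span. The result is $\p^2\times\p^1$. Blowing up two conjugate points of $\p^2$ and contracting the line through them gives the quadric $Q=(x^2+y^2+z^2=w^2)$. Thus $Q\times\p^1$ is admissible.

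Let $C=(z=0)\subset Q$ be the equator, with coordinate $u=(x+iy)/w$. Since $C\cong\p^1$ over $\R$, we may write our 3--fold as $Q\times C$. Blow up the real curve $\{(u,u^3)\}\subset C\times C$. The normal bundle of the birational transform of $C\times C$ has degree $2-3=-1$ on the curves $C\times\{\mathrm{pt}\}$. Contract these curves to obtain $X_1$, with second projection $X_1\to C$.

The fiber $S$ over $1\in C$ arises from $Q$ by blowing up three real points $p_1,p_2,p_3\in C$ and then contracting $C$. The three exceptional curves become real rational curves $F_1,F_2,F_3\subset S$, with $F_i^2=0$ and $F_i\cdot F_j=1$ for $i\neq j$. The two lines of $Q$ through $p_3$ become disjoint, conjugate $(-1)$--curves $\ell,\bar\ell$. Each of them meets $F_3$ once and misses $F_1$ and $F_2$. Contracting $\ell$ and $\bar\ell$ gives $\p^1\times\p^1$, with rulings $|F_1|$ and $|F_2|$. Hence $S(\R)$ is a torus. The circles $F_i(\R)$ meet pairwise in one point, so they are the three nonzero classes of $H_1(S(\R))$.

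The construction is invariant under rotating $Q$ about the $z$--axis by an angle $\theta$ and the base by $3\theta$. So $X_1(\R)$ is a torus bundle, and its monodromy $A$ is induced by the rotation through $2\pi/3$. Thus $A$ permutes the $F_i(\R)$ cyclically. It preserves the orientation of the torus, since $A^3=1$.

\medskip
\emph{Step 2: reversing the orientation.} Blow up the curve $F_3\subset S\subset X_1$. The birational transform of $S$ is isomorphic to $S$ and has normal bundle $\Oo_S(-F_3)$. Therefore $\ell$ and $\bar\ell$ now have normal bundle $\Oo(-1)^2$. Flop both of them; this does not affect the real locus. By (\ref{algflop}.2), $S$ becomes $\p^1\times\p^1$. Its normal bundle has degree $-F_3\cdot F_1=-1$ on the ruling $|F_1|$. Contract this ruling to obtain an admissible $X$.

To find $X(\R)$, identify a neighborhood of $S(\R)$ in $X_1(\R)$ with $\R\p^1\times\R\p^1\times(-1,1)$. Since $F_3$ is a section of the ruling $|F_1|$, we can choose the coordinates $(\xi,\eta,t)$ so that $t$ comes from the base, $F_3(\R)=(\xi=t=0)$, and the ruling of $S(\R)$ is given by $\eta=\mathrm{const}$. On the real locus, the blow up followed by the contraction is the elementary transformation
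$$
(\xi,\eta,t)\mapsto(\xi/t,\eta,t).
$$
This describes $X(\R)$ up to homeomorphism, which suffices in dimension 3.

On the fibers, the transformation is isotopic to the identity for $t>0$ and to the reflection $\xi\mapsto-\xi$ for $t<0$. So $X(\R)$ is a torus bundle whose monodromy is the composite of $A$ and this reflection. The reflection reverses orientation and acts trivially on homology mod 2. Hence $T=X(\R)$ has the properties required in (\ref{three}).\qed

\medskip
Statements (1)--(3) of the introduction are now established, and (\ref{main}) follows.

\end{document}
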